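\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\real}{\mathbf R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\normal}{\mathsf N}
\newcommand{\hess}{\mathrm D^2}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf T}

\title{Consensus Based Sampling and the Laplace Approximation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

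\begin{abstract}
We give a short proof of the theorem of Carrillo, Hoffmann, Stuart and Vaes on consensus based sampling for non-Gaussian targets. The theorem states that, for large inverse temperature $\beta$, the mean field dynamics have a Gaussian steady state within $\mathcal O(1/\beta)$ of the Laplace approximation, and that this state attracts nearby Gaussians exponentially fast. We observe that the map which drives the mean and covariance is a regular, even function of $\eps=\beta^{-1/2}$, and is constant at $\eps=0$. One application of Taylor's formula then gives both the location of the steady state and the contraction estimate, without computing any expansion coefficient or Jacobian entry. The original theorem concerns strongly convex potentials in one dimension. The present argument applies unchanged in any dimension, to potentials with quadratic growth, and to any compact set of non-degenerate Gaussian initial conditions.
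\end{abstract}

\noindent{\bf Keywords.} consensus based sampling, mean field dynamics, Laplace approximation

\section{Introduction}

\subsection{Background}

Suppose that we wish to sample from a density proportional to $\e^{-f}$ on $\real^d$, and that we can evaluate $f$ but not its derivatives. This situation is common in Bayesian inverse problems, where $f$ is the sum of a data misfit and a prior term, and each evaluation calls a complicated forward model. When $f$ has a non-degenerate global minimizer $\theta_*$, a standard substitute for the target is its \emph{Laplace approximation}
\begin{equation}\label{eq:laplace}
    \normal(\theta_*,C_*),\qquad C_*:=\hess f(\theta_*)^{-1}.
\end{equation}

Consensus based sampling (CBS), introduced by Carrillo, Hoffmann, Stuart and Vaes~\cite{CHSV}, is a particle method which sees $f$ only through the weights $\e^{-\beta f}$. Its main guarantee for non-Gaussian targets is \cite[Theorem~3.10]{CHSV}\footnote{We use the numbering of the arXiv version. The result is Theorem~3 in the journal version.}: in the mean field limit, the method recovers \eqref{eq:laplace} up to an error $\mathcal O(1/\beta)$, and does so at an exponential rate. The purpose of this paper is to give a simpler proof of that theorem.

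\subsection{Literature Review}

CBS grew out of consensus based optimization~\cite{PTTM}. Its well-posedness and mean field limit are studied in~\cite{GHV,KWZ}. The theorem that concerns us is used in~\cite{APU} to motivate an algorithm for rare event estimation, and its extension to $d>1$ is recorded there as a conjecture.

The only proof of the theorem known to us is the original one, which has five stages. A global change of variable makes $f$ exactly quadratic, and the growth of all its derivatives is estimated \cite[Lemma~A.7]{CHSV}. A version of Watson's lemma with remainder is proved \cite[Lemma~A.6]{CHSV}. These are combined through Fa\`a di Bruno's formula into a uniform Laplace expansion \cite[Proposition~5.5]{CHSV}. The expansion and Brouwer's theorem yield a fixed point of a map $\Phi_\beta$ acting on means and variances \cite[Proposition~5.6]{CHSV}. Finally, the four entries of the Jacobian of $\Phi_\beta$ are computed and estimated using weighted moments of order up to four \cite[Proposition~5.7]{CHSV}. The authors expect the result to hold in any dimension, but restrict to $d=1$ because of the weight of these calculations.

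There are related results for consensus dynamics in which the noise has a fixed covariance, so that only the mean of the steady state is unknown. Fornasier, Huang, Klemenc and Malaspina~\cite{FHKM} find this mean by a contraction argument and prove global convergence. Sharma~\cite{Sharma} uses the classical Laplace method to locate a steady consensus point, with an error proportional to the temperature. In CBS the covariance is a second unknown, and the weighted covariance is multiplied by the large factor $1+\beta$.

The devices we use are classical. Rescaling by the square root of the small parameter, and discarding odd terms by symmetry, are standard in Laplace's method; see~\cite{TK} for that method applied to posterior moments. The view of a rescaled Laplace integral as a smooth function of the small parameter, up to and including zero, is presented by Etingof~\cite[Section~2]{Etingof}. We claim no novelty for these ideas.

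\subsection{Our Contributions}

We apply the rescaling to the map $\Phi_\beta$ as a whole, and treat $\eps=\beta^{-1/2}$ as a variable of either sign, on the same footing as the mean and covariance. This has the following consequences:
\begin{itemize}
    \item the five stages above are replaced by one short statement, Proposition~\ref{prop:key}, whose proof needs only differentiation under the integral sign and Taylor's formula;
    \item we obtain all of \cite[Theorem~3.10]{CHSV}, in discrete and continuous time, with the same rates;
    \item at no extra cost, the dimension is arbitrary, $f$ need not be convex, and the initial moments may range over any compact set.
\end{itemize}
The reduction to $\Phi_\beta$, and the inequalities which turn its contractivity into convergence rates, are due to~\cite{CHSV}. We prove them again, so that no result of that paper is assumed. We also verify that trajectories stay in the region where $\Phi_\beta$ contracts, a point left implicit there.

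Section~\ref{sec:method} recalls the dynamics and their moment equations. Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} proves them.

\section{Presentation of the Method}\label{sec:method}

Write $\cM(\mu)$ and $\cC(\mu)$ for the mean and covariance of a probability measure $\mu$. For $\beta>0$, set
\[
    L_\beta\rho=\frac{\e^{-\beta f}\rho}{\int\e^{-\beta f}\,\dd\rho},\qquad
    \cM_\beta(\rho)=\cM(L_\beta\rho),\qquad
    \cC_\beta(\rho)=\cC(L_\beta\rho).
\]
In this section we need only that $(1+|\theta|^2)\e^{-\beta f(\theta)}$ is bounded and continuous, which follows from Assumption~\ref{ass:growth} below. We work in sampling mode, that is, with $\lambda=(1+\beta)^{-1}$ in the notation of~\cite{CHSV}. For $\alpha\in[0,1)$, mean field CBS is the iteration
\begin{equation}\label{eq:discrete}
    \theta_{n+1}=\alpha\theta_n+(1-\alpha)\cM_\beta(\rho_n)
    +\sqrt{(1-\alpha^2)(1+\beta)\,\cC_\beta(\rho_n)}\;\xi_n,
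    \qquad \rho_n=\mathrm{Law}(\theta_n),
\end{equation}
where the $\xi_n\sim\normal(0,I_d)$ are independent of each other and of $\theta_0$. Its continuous time counterpart, labelled $\alpha=1$, is the Fokker--Planck equation
\begin{equation}\label{eq:fp}
    \partial_t\rho=\nabla\cdot\Bigl(\bigl(\theta-\cM_\beta(\rho)\bigr)\rho+(1+\beta)\,\cC_\beta(\rho)\nabla\rho\Bigr).
\end{equation}
By a solution of \eqref{eq:fp} we mean a weakly continuous curve $(\rho_t)_{t\ge0}$ of probability measures, with locally bounded second moments, which satisfies the equation in the sense of distributions.

\subsection{Notation}

Pairs $z=(m,C)$, with $m\in\real^d$ and $C$ a symmetric $d\times d$ matrix, form a Euclidean space with norm $|z|^2=|m|^2+\|C\|_{\rm F}^2$. Let $\Omega$ be the open subset on which $C$ is positive definite. For $z\in\Omega$ we denote by $g_z$ the density of $\normal(m,C)$, and we write $|v|_C^2=v^\T C^{-1}v$. The central object is the map
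\begin{equation}\label{eq:phi}
    \Phi_\beta\colon\Omega\to\Omega,\qquad
    \Phi_\beta(z)=\bigl(\cM_\beta(g_z),\,(1+\beta)\,\cC_\beta(g_z)\bigr).
\end{equation}
We also use the linear operators
\[
    \Lambda_\alpha(m,C)=\bigl((1-\alpha)m,\,(1-\alpha^2)C\bigr),\qquad \Lambda(m,C)=(m,2C).
\]

\subsection{Key Properties of the Mean Field Limits}

The following lemma is essentially \cite[Lemma~2.2]{CHSV}. The proof given here also shows that \eqref{eq:fp} has no non-Gaussian solution with a Gaussian initial condition.

\begin{lemma}[Propagation of Gaussians]\label{lem:gauss}
    Let $\rho_0=g_{z_0}$ with $z_0=(m_0,C_0)\in\Omega$.
    \begin{enumerate}
        \item[(i)] The laws in \eqref{eq:discrete} are $\rho_n=g_{z_n}$, where
        \begin{equation}\label{eq:rec}
            z_{n+1}=(I-\Lambda_\alpha)z_n+\Lambda_\alpha\Phi_\beta(z_n).
        \end{equation}
        \item[(ii)] A curve $(\rho_t)_{t\geq0}$ solves \eqref{eq:fp} if and only if $\rho_t=g_{z(t)}$, where $z(t)\in\Omega$ solves
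        \begin{equation}\label{eq:ode}
            \dot z=\Lambda\bigl(\Phi_\beta(z)-z\bigr),\qquad z(0)=z_0.
        \end{equation}
    \end{enumerate}
\end{lemma}

\begin{proof}
    Part (i) holds because independent Gaussians have a Gaussian sum, whose mean and covariance are obtained by addition.

    For (ii), consider a weakly continuous curve with locally bounded second moments. The coefficients $a(t)=\cM_\beta(\rho_t)$ and $S(t)=(1+\beta)\,\cC_\beta(\rho_t)$ are then continuous. In terms of $\hat\rho_t(\omega)=\int\e^{\mathrm i\omega\cdot\theta}\rho_t(\dd\theta)$, equation \eqref{eq:fp} reads
    \[
        \partial_t\hat\rho+\omega\cdot\nabla_\omega\hat\rho=\bigl(\mathrm i\,\omega\cdot a-\omega^\T S\omega\bigr)\hat\rho.
    \]
    Integrating along the characteristics $s\mapsto\e^{s-t}\omega$ shows that this is equivalent to $\rho_t=\normal\bigl(m(t),C(t)\bigr)$ with
    \begin{equation}\label{eq:duhamel}
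        m(t)=\e^{-t}m_0+\int_0^t\e^{s-t}a(s)\,\dd s,\qquad
        C(t)=\e^{-2t}C_0+\int_0^t2\e^{2(s-t)}S(s)\,\dd s.
    \end{equation}
    Here $C(t)$ is positive definite. For a Gaussian curve we have $(a,S)=\Phi_\beta(m,C)$, so \eqref{eq:duhamel} is the integral form of \eqref{eq:ode}.
\end{proof}

In particular, $g_z$ is a steady state of \eqref{eq:discrete}, or of \eqref{eq:fp}, exactly when $\Phi_\beta(z)=z$. By \eqref{eq:phi}, this is the same as saying that $\rho=g_z$ satisfies
\begin{equation}\label{eq:steady}
    \rho=\normal\bigl(\cM_\beta(\rho),\,(1+\beta)\,\cC_\beta(\rho)\bigr).
\end{equation}

\section{Analysis Beyond the Gaussian Setting}\label{sec:results}

We make two assumptions on the potential.

\begin{assumption}[Quadratic growth]\label{ass:growth}
    The function $f$ belongs to $C^5(\real^d)$, and there are $\theta_*\in\real^d$ and $\ell>0$ such that
    $f(\theta)\ge f(\theta_*)+\frac\ell2|\theta-\theta_*|^2$ for all $\theta\in\real^d$.
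\end{assumption}

\begin{assumption}[Growth of the derivatives]\label{ass:derivatives}
    There are $c,\kappa>0$ such that every partial derivative of $f$ of order two to five is bounded in absolute value by $c\,\e^{\kappa|\theta-\theta_*|^2}$.
\end{assumption}

Assumption~\ref{ass:growth} implies that $\nabla f(\theta_*)=0$ and $\hess f(\theta_*)\succcurlyeq\ell I_d$. Hence the moments $z_*:=(\theta_*,C_*)$ of the Laplace approximation \eqref{eq:laplace} belong to $\Omega$. All the analysis is contained in the next statement.

\begin{proposition}[The moment map for large $\beta$]\label{prop:key}
    Under Assumptions~\ref{ass:growth} and~\ref{ass:derivatives}, there are $\eps_0>0$ and a continuously differentiable map $H$ on $(-\eps_0,\eps_0)\times\Omega$ such that
    \[
        \Phi_\beta(z)=z_*+\frac1\beta\,H\bigl(\beta^{-1/2},z\bigr)
        \qquad\text{for all }\beta>\eps_0^{-2}\text{ and }z\in\Omega.
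    \]
\end{proposition}

Thus, on compact sets, $\Phi_\beta$ is within $\mathcal O(1/\beta)$ of a constant map in the $C^1$ norm. This leads to the main result.

\begin{theorem}[Convergence to the steady state]\label{thm:main}
    Let Assumptions~\ref{ass:growth} and~\ref{ass:derivatives} hold, and let $K\subset\Omega$ be any compact neighbourhood of $z_*$. There are constants $k>0$ and $\underline\beta>2k$, depending only on $f$ and $K$, with the following properties for every $\beta\ge\underline\beta$.
    \begin{itemize}
        \item \textbf{Steady state.} There is exactly one $z_\infty=z_\infty(\beta)$ in $K$ for which $g_{z_\infty}$ satisfies \eqref{eq:steady}. This density is a steady state of \eqref{eq:discrete} for every $\alpha\in[0,1)$ and of \eqref{eq:fp}, and
        \[
            |z_\infty-z_*|\le\frac k\beta.
        \]
        \item \textbf{Discrete time, $\alpha\in[0,1)$.} If $\rho_0=g_{z_0}$ with $z_0\in K$, then the laws in \eqref{eq:discrete} are Gaussians $g_{z_n}$, and
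        \[
            |z_n-z_\infty|\le\Bigl(\alpha+(1-\alpha^2)\frac k\beta\Bigr)^n|z_0-z_\infty|
            \qquad\text{for all }n\ge0.
        \]
        \item \textbf{Continuous time, $\alpha=1$.} If $\rho_0=g_{z_0}$ with $z_0\in K$, then \eqref{eq:fp} has a unique solution. It is a curve of Gaussians $g_{z(t)}$, and
        \[
            |z(t)-z_\infty|\le\exp\Bigl(-\Bigl(1-\frac{2k}\beta\Bigr)t\Bigr)|z_0-z_\infty|
            \qquad\text{for all }t\ge0.
        \]
    \end{itemize}
    Since $\beta>2k$, both bounds tend to zero exponentially fast.
\end{theorem}

\begin{remark}[The original statement]
    In \cite[Theorem~3.10]{CHSV}, $d=1$, the function $f$ is smooth with $f''\ge\ell>0$, and each $\e^{-\lambda_i\theta^2}f^{(i)}(\theta)$ is bounded for some $\lambda_i\in\real$. The first condition gives Assumption~\ref{ass:growth}. The second gives Assumption~\ref{ass:derivatives}, because $\theta^2\le2\theta_*^2+2(\theta-\theta_*)^2$. For $R\in(0,C_*)$, the closed ball $K=B_R(\theta_*,C_*)$ is a compact neighbourhood of $z_*$ in $\Omega$. With this choice, Theorem~\ref{thm:main} gives every assertion of the original theorem.\footnote{In the arXiv statement, the reference point in the steady state estimate is printed as $(m_*,C_0)$. Proposition~5.6 there shows that $(\theta_*,C_*)$ is meant.}
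\end{remark}

\begin{remark}[Scope]
    Our assumptions allow many local minima. They hold, for example, for the Rastrigin function used as a test case in~\cite{CHSV}. As in the original theorem, the initial law is Gaussian, and the constants depend on the set of initial conditions. We do not track their dependence on $d$.
\end{remark}

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:key}}

\paragraph{Rescaling.}
For $x\in\real^d$, $\eps\in\real$ and $z=(m,C)\in\Omega$, define
\begin{equation}\label{eq:W}
    W(x;\eps,z)=\int_0^1(1-s)\,x^\T\hess f(\theta_*+s\eps x)\,x\,\dd s+\frac12|\theta_*+\eps x-m|_C^2.
\end{equation}
For $\eps\ne0$, Taylor's formula identifies the integral as $\eps^{-2}\bigl(f(\theta_*+\eps x)-f(\theta_*)\bigr)$. Assumption~\ref{ass:growth} therefore gives $W\ge\frac\ell2|x|^2$, and by continuity this also holds at $\eps=0$. Let $\nu_{\eps,z}$ be the probability measure with density proportional to $\e^{-W(x;\eps,z)}$. When $\eps=\beta^{-1/2}$, the map $x\mapsto\theta_*+\eps x$ sends $\nu_{\eps,z}$ to $L_\beta g_z$, and $(1+\beta)\eps^2=1+\eps^2$. Consequently
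\begin{equation}\label{eq:F}
    \Phi_\beta(z)=F\bigl(\beta^{-1/2},z\bigr),\qquad\text{where}\quad
    F(\eps,z):=\Bigl(\theta_*+\eps\,\cM(\nu_{\eps,z}),\;(1+\eps^2)\,\cC(\nu_{\eps,z})\Bigr).
\end{equation}

\paragraph{Regularity.}
Define $\eps_0>0$ by $\kappa\eps_0^2=\ell/12$. Let $|\eps|<\eps_0$, and let $z$ range over a compact subset of $\Omega$. By \eqref{eq:W} and Assumption~\ref{ass:derivatives}, the partial derivatives of $W$ in $(\eps,z)$ of order one to three are continuous, and are bounded by a constant times $(1+|x|)^5\e^{\ell|x|^2/12}$. A derivative of $\e^{-W}$ of order at most three equals $\e^{-W}$ times a polynomial of degree at most three in these derivatives. It is therefore bounded by a constant times
\[
    (1+|x|)^{15}\,\e^{3\ell|x|^2/12}\,\e^{-\ell|x|^2/2}=(1+|x|)^{15}\,\e^{-\ell|x|^2/4}.
\]
By dominated convergence, $\int p(x)\,\e^{-W}\dd x$ is a $C^3$ function of $(\eps,z)$ for every polynomial $p$. Since $\int\e^{-W}\dd x>0$, the map $F$ is $C^3$ on $(-\eps_0,\eps_0)\times\Omega$.

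\paragraph{Symmetry.}
From \eqref{eq:W} we read off that $W(-x;-\eps,z)=W(x;\eps,z)$. So $\nu_{-\eps,z}$ is the reflection of $\nu_{\eps,z}$ through the origin, and has the opposite mean and the same covariance. Hence $F$ is even in $\eps$, and $\partial_\eps F(0,z)=0$. Moreover, $W(x;0,z)$ equals $\frac12|x|_{C_*}^2$ plus a term independent of $x$. Thus $\nu_{0,z}=\normal(0,C_*)$, and $F(0,z)=z_*$ for every $z$. Taylor's formula in $\eps$ now gives
\[
    F(\eps,z)=z_*+\eps^2H(\eps,z),\qquad
    H(\eps,z):=\int_0^1(1-s)\,(\partial_\eps^2F)(s\eps,z)\,\dd s.
\]
The map $H$ is $C^1$ because $F$ is $C^3$. Together with \eqref{eq:F}, this proves the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $r$ so large that $K$ lies in the interior of
\[
    B=B_1\times B_2,\qquad B_1=\{m:|m|\le r\},\qquad B_2=\{C:r^{-1}I_d\preccurlyeq C\preccurlyeq rI_d\}.
\]
The set $B\subset\Omega$ is compact and convex. Let $k>0$ bound both $|H|$ and the operator norm of $\mathrm D_zH$ on $[0,\eps_0/2]\times B$. Choose $\underline\beta>\max(4\eps_0^{-2},2k)$ so large that $K$ contains the closed ball of radius $k/\underline\beta$ about $z_*$. For $\beta\ge\underline\beta$ and $z,z'\in B$, Proposition~\ref{prop:key} and the mean value inequality give
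\begin{equation}\label{eq:contraction}
    |\Phi_\beta(z)-z_*|\le\frac k\beta,\qquad
    |\Phi_\beta(z)-\Phi_\beta(z')|\le\frac k\beta\,|z-z'|.
\end{equation}

\paragraph{Steady state.}
By \eqref{eq:contraction}, $\Phi_\beta$ is a contraction on $B$, and $\Phi_\beta(B)\subset K\subset B$. Banach's theorem provides a unique fixed point $z_\infty$ in $B$. It lies in $K$ and satisfies $|z_\infty-z_*|\le k/\beta$. As noted after Lemma~\ref{lem:gauss}, $g_z$ satisfies \eqref{eq:steady} exactly when $z$ is a fixed point, and it is then stationary for both dynamics.

\paragraph{Discrete time.}
By \eqref{eq:rec}, each of the two components of $z_{n+1}$ is a convex combination of the corresponding components of $z_n$ and $\Phi_\beta(z_n)$. Since $B_1$ and $B_2$ are convex, $z_n\in B$ for all $n$. We have
\[
    z_{n+1}-z_\infty=(I-\Lambda_\alpha)(z_n-z_\infty)+\Lambda_\alpha\bigl(\Phi_\beta(z_n)-\Phi_\beta(z_\infty)\bigr),
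\]
with $\|I-\Lambda_\alpha\|=\alpha$ and $\|\Lambda_\alpha\|=1-\alpha^2$. By \eqref{eq:contraction}, each step multiplies the distance to $z_\infty$ by at most $\alpha+(1-\alpha^2)k/\beta$.

\paragraph{Continuous time.}
The map $\Phi_\beta$ is $C^1$ on $\Omega$, so \eqref{eq:ode} has a unique maximal solution. Suppose that it reaches the boundary of $B$, for the first time at $T>0$. Its integral form \eqref{eq:duhamel} gives
\[
    m(T)=\e^{-T}m_0+(1-\e^{-T})\,\bar m,\qquad C(T)=\e^{-2T}C_0+(1-\e^{-2T})\,\bar C,
\]
where $\bar m\in B_1$ and $\bar C\in B_2$ are weighted averages over $[0,T]$ of the components of $\Phi_\beta(z(s))$. Since $m_0$ and $C_0$ are interior points of the convex sets $B_1$ and $B_2$, so are $m(T)$ and $C(T)$, a contradiction. The solution therefore stays in the compact set $B$ and exists for all times. By Lemma~\ref{lem:gauss}, $g_{z(t)}$ is the unique solution of \eqref{eq:fp}.

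Set $u=z-z_\infty$. Using $\langle u,\Lambda u\rangle\ge|u|^2$, $\|\Lambda\|=2$ and \eqref{eq:contraction}, we obtain
\[
    \frac12\frac{\dd}{\dd t}|u|^2
    =-\langle u,\Lambda u\rangle+\bigl\langle u,\Lambda\bigl(\Phi_\beta(z)-\Phi_\beta(z_\infty)\bigr)\bigr\rangle
    \le-\Bigl(1-\frac{2k}\beta\Bigr)|u|^2.
\]
Gr\"onwall's inequality completes the proof.\qed

\end{document}
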